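\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\title{Generic uniqueness for H\"older vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $\alpha\in(0,1)$, each time-dependent $C^\alpha$ vector field on the torus is a limit, in the $C^\alpha$ norm, of fields whose flows consist of $C^1$ diffeomorphisms. The approximating fields can be taken divergence-free if the given one is. It follows that uniqueness of all integral curves is a Baire generic property of time-dependent H\"older fields, which answers a question recorded by Colombo, Hess-Childs and Rowan. The proof lets the regularization depend on a whole sequence of free parameters and controls this dependence by locality conditions.
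\end{abstract}

\textbf{Keywords: ordinary differential equation, H\"older field, uniqueness, Baire category, regularization, locality, transport equation}

\textbf{MSC2020 classification: 34A12, 35Q49, 54E52}

\section{Introduction}\label{sec_intro}

An ordinary differential equation
\begin{equation}\label{ode}
\gamma'(t)=u(t,\gamma(t))
\end{equation}
with continuous right-hand side may have many solutions through one point. By a theorem of W.~Orlicz \cite{Orlicz} this is exceptional: the fields for which all solutions are unique form a residual subset of the space of continuous fields.

For H\"older fields, the customary models of turbulent velocities, the corresponding statement has remained open. M.~Colombo, E.~Hess-Childs and K.~Rowan record it as an open problem for $\alpha\in(0,1)$ in \cite[Section 3]{CHR}. The obstacle is that smooth fields are not dense in $C^\alpha$. An open ball of $C^\alpha$ need not contain a single Lipschitz field, and it is conceivable that uniqueness fails throughout such a ball.

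We show that for time-dependent fields this never happens. The proof has four ingredients:
\begin{itemize}
\item A \emph{variable regularization}. Instead of one sequence of smooth approximations of $u$ we construct a map which turns a sequence of parameters into a sequence of smooth fields. The output at one scale may depend on the input at other scales.
\item \emph{Locality types}, which record the part of the parameter sequence on which a given quantity depends.
\item \emph{Changes of frame}, which add one frequency band of $u$ at a time while hardly changing the flow.
\item \emph{Random translations}, which serve as the parameters and make the error left by each band small.
\end{itemize}
The first two have analogues in the work of M.~Grosser and E.~A.~Nigsch \cite{GN} on Colombeau algebras, where the parameters are smoothing kernels. We use their terminology, but none of their theorems. The origins of the other two are described in Section~\ref{sec_history}.

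For all $\alpha\in(0,1)$ and in all dimensions we obtain the following results on the torus:
\begin{enumerate}[label=(\roman*)]
\item Fields with a flow of $C^1$ diffeomorphisms are dense in $L^\infty_tC^\alpha_x$ and in $C^\alpha_{t,x}$ (Theorem~\ref{thm_dense}).
\item In each of $L^q_tC^\alpha_x$ $(1\le q\le\infty)$, $C_tC^\alpha_x$ and $C^\alpha_{t,x}$, a generic field has exactly one integral curve through \emph{every} point, and its flow does not depend on how the field is regularized (Theorem~\ref{thm_generic}).
\item Both statements hold within the divergence-free fields. A generic such field has a well-posed transport equation and causes no anomalous dissipation (Corollary~\ref{cor_transport}).
\item A generic autonomous $C^\alpha$ field has unique integral curves away from its zeros (Corollary~\ref{cor_auto}).
\end{enumerate}

After introducing the spaces involved (Section~\ref{sec_basic}) and the changes of frame (Section~\ref{sec_op}), we carry out the construction for arbitrary parameters (Section~\ref{sec_constr}). Locality then allows us to select good parameters (Section~\ref{sec_local}), and the category statements follow (Section~\ref{sec_generic}).

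\section{History}\label{sec_history}

Orlicz's argument rests on two facts: a field which is uniformly close to a Lipschitz field has almost unique solutions, and Lipschitz fields are dense. It was carried over to equations in Banach spaces by A.~Lasota and J.~Yorke \cite{LY} and to almost everywhere flows by P.-L.~Lions \cite{Lions}. It also applies to the closure of the smooth fields in $C^\alpha$, but this closure is a nowhere dense subspace.

The well-posedness theory of R.~DiPerna and P.-L.~Lions \cite{DL} and of L.~Ambrosio \cite{Ambrosio} requires a full derivative of the field, so it gives no information in $C^\alpha$. Indeed, there are divergence-free H\"older fields for which the transport equation has several solutions and passive scalars are dissipated anomalously \cite{DEIJ,CCS,AV}.

The results closest to ours concern regularization by noise. Adding a Brownian path to the equation restores uniqueness \cite{Zvonkin,Davie} and, for H\"older fields, produces a flow of diffeomorphisms \cite{FGP}. R.~Catellier and M.~Gubinelli \cite{CG} explained this effect by the averaging of $u$ along the path. M.~Gerencs\'er \cite{Gerencser}, and L.~Galeati and M.~Gerencs\'er \cite{GG} for time-dependent fields, treat fractional Brownian paths of Hurst index $H>1$ under the condition $\alpha>1-1/(2H)$. The derivative of such a path is a continuous, spatially constant field. For $\alpha>1/2$ their theory thus offers another route to the density of uniqueness in $L^\infty_tC^\alpha_x$. For $\alpha\le1/2$ the condition forces $H<1$, and the path no longer has a bounded velocity.

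We also use averaging along a random path, but ask much less of it. The path only has to reduce the short-time averages of each frequency band by a small constant factor, after which these averages can be \emph{subtracted} from the field at small cost in norm. What remains is removed by a change of variables close to the identity. Composing infinitely many such changes is the principle of approximation by conjugation \cite{AK}. Transporting correctors by a mollified flow on short time intervals is a device familiar from convex integration \cite{BDIS}.

\section{Basic spaces}\label{sec_basic}

\subsection{Fields and frames}

Fix $d\ge1$ and $\alpha\in(0,1)$, and let $\bT^d=\bR^d/\bZ^d$. A \emph{field} is a bounded Borel map $u\colon\bR\times\bT^d\to\bR^d$ which has period $2$ in $t$. Maps given for $t\in[0,1]$ are extended by reflection. An \emph{integral curve} is an absolutely continuous curve satisfying \eqref{ode} for almost every $t$.

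We treat two settings at once, writing $z$ for the variables in which regularity is measured:
\[ z=x\quad\textrm{(spatial setting)},\qquad z=(t,x)\quad\textrm{(joint setting)}. \]
The symbol $\nabla$ denotes the derivative in $z$, while $D$ always denotes the derivative in $x$. Let $\norm u_0=\sup|u|$, where derivatives carry the operator norm, and let $\norm u_\alpha$ be the sum of $\norm u_0$ and the $\alpha$-H\"older seminorm in $z$. In the spatial setting the latter includes a supremum over $t$. The fields with $\norm u_\alpha<\infty$ form the space $\cV^\alpha$. A field is called \emph{smooth} if all $\nabla^Nu$ are bounded; in the spatial setting it need not be continuous in $t$.

\begin{definition}\label{def_frame}
A \emph{frame} with constant $L\ge1$ is a family $(X_t)_{t\in[0,1]}$ of $C^1$ diffeomorphisms of $\bT^d$ such that all $X_t$ and $X_t^{-1}$ are $L$-Lipschitz. It \emph{straightens} a field $b$ if $t\mapsto X_t(y)$ is an integral curve of $b$ for every $y\in\bT^d$.
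\end{definition}

For questions of uniqueness, a straightened field is as good as a Lipschitz one:

\begin{lemma}\label{lem_stable}
Let $b\in\cV^\alpha$ be straightened by a frame with constant $L$. Let $\gamma_1,\gamma_2$ be absolutely continuous on an interval $J\subseteq[0,1]$, with $\gamma_j'=b(t,\gamma_j)+r_j(t)$. Then for $s,t\in J$,
\[ \dist(\gamma_1(t),\gamma_2(t))\le L^2\bigl(\dist(\gamma_1(s),\gamma_2(s))+\norm{r_1}_{L^1(J)}+\norm{r_2}_{L^1(J)}\bigr). \]
\end{lemma}
\begin{proof}
Put $Y_j(t)=X_t^{-1}(\gamma_j(t))$. For $s<t$ we compare $\gamma_j$ with the integral curve $t'\mapsto X_{t'}(Y_j(s))$, which meets it at time $s$. On $[s,t]$ their distance is at most $\omega=2\norm b_0(t-s)+\int_s^t|r_j|$. Hence at time $t$ it is at most $\int_s^t|r_j|+\norm b_\alpha(t-s)\omega^\alpha$, and $\dist(Y_j(t),Y_j(s))$ is at most $L$ times this number. Summing over partitions with mesh tending to $0$ gives $\dist(Y_j(t),Y_j(s))\le L\norm{r_j}_{L^1(J)}$, and the claim follows.
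\end{proof}

From now until the end of Section~\ref{sec_local} we fix $u\in\cV^\alpha$. Choose an integer $B$ with $B^{1-\alpha}\ge16$ and put $\lambda_k=B^k$. Let $P_k$ be the Fourier multiplier in $z$ with symbol $\psi(\cdot/\lambda_k)$, where $\psi$ is an even test function equal to $1$ near the origin. Then $P_ku\to u$ uniformly. The bands $u_k=(P_k-P_{k-1})u$ satisfy
\begin{equation}\label{bands}
\norm{\nabla P_ku}_0\le C\lambda_k^{1-\alpha},\qquad\norm{\nabla^Nu_k}_0\le C\lambda_k^{N-\alpha}\quad(N\le2),
\end{equation}
because the convolution kernels involved have integral zero. As the symbol of $P_k-P_{k-1}$ vanishes near the origin, we can also use $\nabla\Delta_z^{-1}u_k$ to write
\begin{equation}\label{potential}
u_k=\pd_tG_k^0+\sum_{i=1}^d\pd_{x_i}G^i_k,\qquad\norm{\nabla^NG^i_k}_0\le C\lambda_k^{N-1-\alpha}\quad(N\le2,\ 0\le i\le d),
\end{equation}
with $G^0_k=0$ in the spatial setting. If $u$ is divergence-free (always with respect to $x$),so are $P_ku$ and $u_k$.

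Bands are reassembled by means of the following estimate. If $0<\delta\le1$ and fields $e_k$ satisfy $\norm{e_k}_0\le\delta\lambda_k^{-\alpha}$ and $\norm{\nabla e_k}_0\le\lambda_k^{1-\alpha}$, then
\begin{equation}\label{interpol}
\Bigl\lVert\sum_ke_k\Bigr\rVert_\alpha\le C\delta^{1-\alpha}.
\end{equation}
Indeed, the increment over a distance $r$ is at most $\sum_k\min(2\delta\lambda_k^{-\alpha},r\lambda_k^{1-\alpha})$, and one splits this sum at $\lambda_k=\delta/r$.

\subsection{Test objects}

Since $(1-\alpha)(1+\alpha)<1$, we can fix an exponent $\kappa$ with
\[ 1-\alpha<\kappa<\frac1{1+\alpha}. \]
Put $\tau_k=1/\lceil\lambda_k^\kappa\rceil$ and $\sigma_k=\tau_k\lambda_k^{1-\alpha}$. Both $\sigma_k$ and $(\lambda_k\tau_k)^{-1}$ decay geometrically. Thus during a time $\tau_k$ the band $u_k$ causes little deformation, while a slow translation can still cross many of its wavelengths.

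Let $\eta\le1/4$ be the reciprocal of a positive integer, and choose $m\in\bN$ with $B^{-m}\le\eta^2$. Finally, $k_0>m$ is an integer which will be taken large, depending on $\eta$ and $u$. Constants $C$ depend only on $d$, $\alpha$, $u$ and on choices made before $\eta$, and constants $C_\eta$ may also depend on $\eta$. Neither depends on $k$, on $k_0$ or on the test objects defined next.

Fix $h\in C_c^\infty((0,1))$ with $0\le h\le1$ and $h=1$ on $[\eta,1-\eta]$. Let $\Xi$ be the finite set of centres of the cubes of side $\eta^2$ which tile $[-1,1]^d$.

\begin{definition}\label{def_test}
A \emph{test object} is a sequence $\beta=(\beta_k)_{k\ge k_0}$ of paths
\[ \beta_k(t)=\frac1{\eta\lambda_k}\sum_{i\in\bZ}h\Bigl(\frac{k^2t}{\tau_k}-i\Bigr)\xi_{k,i}, \]
where $\xi_{k,i}\in\Xi$ has period $2k^2/\tau_k$ in $i$. The set $\cS$ of test objects carries the probability measure for which the $\xi_{k,i}$ with $k\ge k_0$ and $0\le i<2k^2/\tau_k$ are independent and uniformly distributed.
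\end{definition}

Each $\beta_k$ has period $2$ and vanishes at the multiples of $\tau_k$. Its $N$th derivative is bounded by $C_\eta k^{2N}\lambda_k^{N\kappa-1}$ for $N\le2$, so $\norm{\beta_k'}_\alpha\le C_\eta k^4\lambda_k^{(1+\alpha)\kappa-1}$. Moreover, $2\kappa-1<1-\alpha$ because $\kappa<1/(1+\alpha)\le1-\alpha/2$. For large $k_0$, all test objects therefore satisfy
\begin{equation}\label{shake}
\norm{\beta_k}_0\le\frac{\sqrt d}{\eta\lambda_k}\le\frac{\sqrt d\,\eta}{\lambda_{k-m}},\qquad
\sum_{k\ge k_0}\norm{\beta_k'}_\alpha\le\eta,\qquad
\norm{\beta_k''}_0\le\frac{\lambda_{k-m}^{1-\alpha}}m.
\end{equation}
The first inequality shows that $\beta_k$ can be large compared with the wavelength of $u_k$, yet is always small compared with that of $u_{k-m}$.

\subsection{Locality}

In the terminology of \cite{GN}, we take as basic space the set of all maps from $\cS$ to sequences of smooth fields. The ordinary regularization $(P_ku)_k$ is a constant map. The dependence of a general map on its argument is described as follows.

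\begin{definition}\label{def_loc}
Let $\ell$ be a map defined on $\cS$. A map $R$ on $\cS$ is \emph{of locality type $\ell$} if $R(\beta)=R(\tilde\beta)$ whenever $\ell(\beta)=\ell(\tilde\beta)$.
\end{definition}

Three types will occur:
\[ \beta_{\le j}=(\beta_i)_{i\le j},\qquad\beta_{\ne k}=(\beta_i)_{i\ne k},\qquad(\beta_{\ne k},\xi_{k,i}). \]
The $k$th smooth field of our construction will be of type $\beta_{\le k+m}$, so it looks $m$ scales ahead. Its error will be controlled by sums of terms of the third type, and such terms are independent once $\beta_{\ne k}$ is fixed.

\section{Operations on fields}\label{sec_op}

A family $\varphi=(\varphi_t)_t$ of diffeomorphisms carries the integral curves of a field $a$ to those of
\[ \varphi\cdot a=(\pd_t\varphi+D\varphi\,a)\circ\varphi^{-1}. \]
We distinguish this from the pushforward $\varphi_*a=(D\varphi\,a)\circ\varphi^{-1}$ at fixed time, whose inverse is the pullback $\varphi^*$. We write $[a,\theta]=D\theta\,a-Da\,\theta$.

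\begin{lemma}\label{lem_exp}
Let $\theta$ be a smooth field which is Lipschitz in $t$ with values in $C^N(\bT^d)$ for every $N$. Denote by $\varphi_t^s$ the flow at time $s$ of the autonomous field $\theta(t,\cdot)$, and let $\varphi=\varphi^1$. For smooth fields $a^\flat,a^\sharp$ and almost every $t$,
\begin{equation}\label{expformula}
\varphi\cdot(a^\flat+a^\sharp)=a^\flat+\varphi_*a^\sharp+\int_0^1\varphi^s_*\bigl(\pd_t\theta+[a^\flat,\theta]\bigr)\,\ud s.
\end{equation}
\end{lemma}
\begin{proof}
For almost every $t$, the map $t\mapsto\theta(t,\cdot)$ is differentiable in all $C^N$. At such a time $W^s=\pd_t\varphi^s$ solves $\pd_sW^s=(D\theta\circ\varphi^s)W^s+\pd_t\theta\circ\varphi^s$ with $W^0=0$. Variation of constants gives $\pd_t\varphi\circ\varphi^{-1}=\int_0^1\varphi^{1-s}_*\pd_t\theta\,\ud s$. It remains to integrate the identity $\pd_s\varphi^s_*a^\flat=\varphi^s_*[a^\flat,\theta]$.
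\end{proof}

The next lemma says that a change of frame can add any oscillating field $g$ to $a$, except for the averages of $g$ along trajectories. To state it, fix a smooth kernel $\zeta\ge0$ of integral $1$ supported in the unit ball of $z$-space. Fix also $\chi\in C_c^\infty((-1,1))$ with $\chi\ge0$ and $\sum_{l\in\bZ}\chi(\cdot-l)=1$, so that $\int\chi=1$. Given $\lambda$, $\tau$ and smooth fields $a$ and $g$, we use the following notation:
\begin{itemize}
\item $a^\flat$ is the mollification of $a$ by $\zeta$ at scale $1/\lambda$, and $a^\sharp=a-a^\flat$.
\item $J_l=[(l-1)\tau,(l+1)\tau]$ and $\chi_l(t)=\chi(t/\tau-l)$.
\item $F^l_t$, for $t\in J_l$, is the flow of $a^\flat$ started at time $(l-1)\tau$.
\item $A_l(x)=\tau^{-1}\int\chi_l(s)\,g(s,F^l_s(x))\,\ud s$.
\end{itemize}

\begin{lemma}\label{lem_absorb}
Given $V,K>0$ there are $C,\sigma_*>0$ with the following property. Let $1/\tau\in\bN$, $\lambda\tau\ge1$ and $\sigma=\tau\lambda^{1-\alpha}\le\sigma_*$. Let $a,g$ be smooth fields with
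\[ \norm a_0\le V,\qquad\Lambda:=\norm{\nabla a}_0\le1/\tau,\qquad\norm{\nabla^Ng}_0\le K\lambda^{N-\alpha}\quad(N\le2). \]
Then there is a family $\varphi$ of diffeomorphisms, determined by $(a,g,\lambda,\tau)$, such that $b=\varphi\cdot a$ is a smooth field and
\begin{enumerate}[label=(\roman*)]
\item $\lambda\norm{\varphi-\id}_0+\norm{D\varphi-I}_0\le C\sigma$,
\item $\norm{\nabla b}_0\le4\Lambda+C\lambda^{1-\alpha}$,
\item $\norm{b-a-g}_0\le C\sigma(\Lambda/\lambda+\lambda^{-\alpha})+C\max_l\norm{A_l}_0$.
\end{enumerate}
If $a$ and $g$ are divergence-free, so is $b$.
\end{lemma}
\begin{proof}
We have $\norm{a^\flat}_0\le V$ and
\[ \norm{\nabla a^\flat}_0\le\Lambda,\quad\norm{a^\sharp}_0\le\Lambda/\lambda,\quad\norm{\nabla a^\sharp}_0\le2\Lambda,\quad\norm{\nabla^Na^\flat}_0\le C\Lambda\lambda^{N-1}\quad(1\le N\le3). \]
As $\Lambda\tau\le1$, Gronwall's inequality applied to the variational equations gives, on $J_l$,
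\begin{equation}\label{flowest}
\norm{(DF^l)^{\pm1}-I}_0\le C\Lambda\tau,\qquad\norm{\nabla^N(F^l)^{\pm1}}_0\le C\lambda^{N-1}\quad(1\le N\le3).
\end{equation}
In the joint setting the derivatives involving $t$ are read off from $\pd_tF^l=a^\flat(t,F^l)$, using $\Lambda\le\lambda$. The bounds for the inverse maps follow from the inverse function theorem.

Define
\[ \mu_l=\frac1\tau\int\chi_l(s)\,(F^l_s)^*g(s)\,\ud s,\qquad
\theta_l(t)=(F^l_t)_*\int_{(l-1)\tau}^t\chi_l(s)\bigl((F_s^l)^*g(s)-\mu_l\bigr)\,\ud s. \]
Since $\int\chi_l=\tau$, the field $\theta_l$ vanishes near both ends of $J_l$, and we extend it by zero. Put
\[ \theta=\sum_l\theta_l,\qquad\bar g=\sum_l\chi_l\,(F^l_t)_*\mu_l,\qquad f=g-\bar g. \]
These fields have period $2$, and at most two terms of each sum are nonzero at any time. The operator $\pd_t+[a^\flat,\cdot\,]$ annihilates $(F^l_t)_*w$ for every time-independent $w$. Hence
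\[ \pd_t\theta+[a^\flat,\theta]=f. \]
From \eqref{flowest} we get $\norm{\nabla^N(F^l)^*g}_0\le C\lambda^{N-\alpha}$ for $N\le2$. Together with $1/\tau\le\lambda$ this yields
\[ \norm{\nabla^N\theta}_0\le C\tau\lambda^{N-\alpha}=C\sigma\lambda^{N-1},\qquad\norm{\nabla^Nf}_0\le C\lambda^{N-\alpha}\qquad(N\le2). \]
The first part of \eqref{flowest} also gives $\norm{\mu_l-A_l}_0\le C\Lambda\tau\lambda^{-\alpha}=C\sigma\Lambda/\lambda$, so that
\begin{equation}\label{gbar}
\norm{\bar g}_0\le C\sigma\Lambda/\lambda+C\max_l\norm{A_l}_0.
\end{equation}

Let $\varphi^s$ be generated by $\theta$ as in Lemma~\ref{lem_exp}. For small $\sigma_*$ and $|s|\le1$, Gronwall's inequality gives $\norm{\nabla^N(\varphi^s-\id)}_0\le C\sigma\lambda^{N-1}$ for $N\le2$. This proves (i). It also shows that every smooth field $w$ satisfies
\begin{align*}
\norm{\varphi^s_*w-w}_0&\le C\sigma\bigl(\norm w_0+\lambda^{-1}\norm{\nabla w}_0\bigr),\\
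\norm{\nabla\varphi^s_*w}_0&\le(1+C\sigma)\norm{\nabla w}_0+C\sigma\lambda\norm w_0.
\end{align*}
By \eqref{expformula} we have $b=a^\flat+\varphi_*a^\sharp+\int_0^1\varphi^s_*f\,\ud s$, and we use this formula to define $b$ at all times. For small $\sigma_*$ the derivatives of the three terms are bounded by $\Lambda$, $3\Lambda$ and $C\lambda^{1-\alpha}$, which is (ii). Statement (iii) follows from \eqref{gbar} and
\[ b-a-g=(\varphi_*a^\sharp-a^\sharp)+\int_0^1(\varphi^s_*f-f)\,\ud s-\bar g. \]

If $a$ and $g$ are divergence-free, the $F^l_t$ preserve volume. Then $\theta$ and $f$ are divergence-free, the $\varphi^s$ preserve volume, and $b$ is divergence-free.
\end{proof}

\section{The construction}\label{sec_constr}

Let $\beta\in\cS$. We begin with
\[ b_{k_0-1}=P_{k_0-1}u+\sum_{i=k_0}^{k_0+m-1}\beta_i' \]
and pass from $b_{k-1}$ to $b_k$, for $k\ge k_0$, by two changes of frame.
\begin{enumerate}
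\item[(C1)] Translate by $\beta_{k+m}$. This gives $a_k(t,x)=b_{k-1}(t,x-\beta_{k+m}(t))+\beta'_{k+m}(t)$.
\item[(C2)] Apply Lemma~\ref{lem_absorb} to $(a_k,u_k,\lambda_k,\tau_k)$. This gives $\varphi_k$ and $b_k=\varphi_k\cdot a_k$.
\end{enumerate}
The objects of that lemma at step $k$ are denoted by $J_{k,l}$, $\chi_{k,l}$, $F^{k,l}$ and $A_{k,l}$. The \emph{defect} of step $k$ is
\[ e_k=b_k-b_{k-1}-\beta'_{k+m}-u_k, \]
so that
\begin{equation}\label{telescope}
b_k=P_ku+\sum_{i=k_0}^ke_i+\sum_{i=k_0}^{k+m}\beta_i'.
\end{equation}
Put $V=\sup_k\norm{P_ku}_0+2$.

\begin{proposition}\label{prop_constr}
There is $M$, independent of $\eta$, such that for large $k_0$ and every $\beta\in\cS$ the construction can be carried out for all $k$ and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The field $b_k$ is smooth and of locality type $\beta_{\le k+m}$, and $\norm{\nabla b_k}_0\le M\lambda_k^{1-\alpha}$. It is divergence-free if $u$ is.
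\item We have $\norm{e_k}_0\le C\lambda_k^{-\alpha}$, $\norm{\nabla e_k}_0\le C\lambda_k^{1-\alpha}$, $\sum_k\norm{e_k}_0\le1$ and
\begin{equation}\label{defect}
\norm{e_k}_0\le C\eta\lambda_k^{-\alpha}+C\max_l\norm{A_{k,l}}_0.
\end{equation}
\item The $b_k$ converge uniformly to
\begin{equation}\label{limit}
b=u+\sum_{k\ge k_0}e_k+\sum_{k\ge k_0}\beta_k'\in\cV^\alpha,
\end{equation}
and $b$ is straightened by a frame.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $C_1$ be the larger of the constant in \eqref{bands} and the constant which Lemma~\ref{lem_absorb} assigns to it and to $V$. Put $M=2C_1+8$. We take $k_0$ so large that $\sigma_k\le\min(\sigma_*,1/M,\eta)$ for $k\ge k_0$.

We prove (i) and (ii) by induction. The bound on $\nabla b_{k_0-1}$ follows from \eqref{bands} and \eqref{shake}. Suppose that the claims hold up to step $k-1$. By \eqref{telescope} and \eqref{shake} we have $\norm{a_k}_0\le V$ and
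\begin{equation}\label{gradak}
\Lambda=\norm{\nabla a_k}_0\le2M\lambda_{k-1}^{1-\alpha}+\lambda_k^{1-\alpha}\le(M/8+1)\lambda_k^{1-\alpha}\le M\lambda_k^{1-\alpha}.
\end{equation}
Thus $\Lambda\tau_k\le M\sigma_k\le1$, and Lemma~\ref{lem_absorb} applies. Its part (ii) gives
\[ \norm{\nabla b_k}_0\le(M/2+4+C_1)\lambda_k^{1-\alpha}=M\lambda_k^{1-\alpha}. \]
The remaining statements in (i) are immediate from (C1) and (C2).

The bound on $\nabla e_k$ follows by estimating the four terms of $e_k$ separately. By \eqref{shake},
\begin{equation}\label{translate}
\norm{a_k-b_{k-1}-\beta'_{k+m}}_0\le\norm{Db_{k-1}}_0\norm{\beta_{k+m}}_0\le C\eta\lambda_k^{-\alpha}.
\end{equation}
Adding the estimate of Lemma~\ref{lem_absorb}(iii) gives \eqref{defect}. Since $\norm{A_{k,l}}_0\le\norm{u_k}_0$, we get $\norm{e_k}_0\le C\lambda_k^{-\alpha}$. The constant here does not depend on $k$ or $k_0$, so the sum of these bounds is at most $1$ for large $k_0$. This closes the induction.

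Uniform convergence and \eqref{limit} follow from \eqref{telescope}, (ii) and \eqref{interpol}. Let $X^{k_0-1}_t$, $t\in[0,1]$, be the flow of the smooth field $b_{k_0-1}$, and put
\[ X^k_t(y)=\varphi_{k,t}\bigl(X^{k-1}_t(y)+\beta_{k+m}(t)\bigr). \]
Then $X^k$ straightens $b_k$. We have $\norm{X^k-X^{k-1}}_0\le C/\lambda_k$, and $DX^k$ is obtained from $DX^{k-1}$ by multiplication with a matrix within $C\sigma_k$ of the identity. As $\sum\sigma_k<\infty$, the frames $X^k$ have a common constant and converge in $C^1(\bT^d)$, uniformly in $t$. The limit $X$ is a frame. Passing to the limit in $X^k_t(y)=X^k_0(y)+\int_0^tb_k(s,X^k_s(y))\,\ud s$ shows that it straightens $b$.
\end{proof}

Every test object thus produces a field with a $C^1$ flow at bounded distance from $u$. By \eqref{defect}, this distance is small provided that the averages $A_{k,l}$ are.

\section{Locality of the defect}\label{sec_local}

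The flow $F^{k,l}$ depends on all of $\beta_{\le k+m}$, and in a complicated way, because the earlier defects do. However, $\beta_k$ entered the construction only $m$ steps earlier. At the resolution of $u_k$, it therefore acts as a pure translation of a curve which does not depend on it.

\begin{lemma}\label{lem_local}
For each $k\ge k_0$ there is a smooth field $c_k$ with $\norm{c_k}_0\le V$, of both locality types $\beta_{\ne k}$ and $\beta_{\le k+m}$, with the following property. If $p_{k,l,x}$ is the integral curve of $c_k$ which starts in $x$ at time $(l-1)\tau_k$, then
\[ \bigl|F_s^{k,l}(x)-p_{k,l,x}(s)-\beta_k(s)\bigr|\le C_\eta\frac{\sigma_k}{\lambda_k}\qquad(s\in J_{k,l}). \]
\end{lemma}
\begin{proof}
For $j\ge k_0-1$ put $v_j=P_ju+\sum_{i=k_0}^je_i$. This field is of type $\beta_{\le j+m}$, and $v_{k_0-1}$ does not depend on $\beta$ at all. Let $j=\max(k-m-1,k_0-1)$ and
\[ c_k=v_j+\sum_{k_0\le i\le k+m,\ i\ne k}\beta_i'. \]
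Then $c_k$ has the stated types and bound, and $\norm{Dc_k}_0=\norm{Db_j}_0\le M\lambda_k^{1-\alpha}$. By \eqref{telescope},
\[ a_k^\flat-c_k-\beta_k'=-a_k^\sharp+(a_k-b_{k-1}-\beta'_{k+m})+(v_{k-1}-v_j). \]
The last bracket consists of at most $m$ bands and $m$ defects. So \eqref{gradak}, \eqref{translate} and Proposition~\ref{prop_constr}(ii) bound the right-hand side by $C_\eta\lambda_k^{-\alpha}$.

Lift the curves to $\bR^d$ and let $q(s)=F_s^{k,l}(x)-p_{k,l,x}(s)-\beta_k(s)$. It vanishes at time $(l-1)\tau_k$, and
\[ |q'|\le C_\eta\lambda_k^{-\alpha}+M\lambda_k^{1-\alpha}(|q|+|\beta_k|)\le C_\eta\lambda_k^{-\alpha}+M\lambda_k^{1-\alpha}|q|. \]
Since $M\sigma_k\le1$, Gronwall's inequality gives $|q|\le C_\eta\tau_k\lambda_k^{-\alpha}=C_\eta\sigma_k/\lambda_k$ on $J_{k,l}$.
\end{proof}

We may therefore replace $A_{k,l}(x)$ by
\[ R_{k,l,x}=\frac1{\tau_k}\int\chi_{k,l}(s)\,u_k\bigl(s,p_{k,l,x}(s)+\beta_k(s)\bigr)\,\ud s. \]
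This quantity is a function of finitely many of the finite-valued variables $\xi_{j,i}$, so no question of measurability arises.

\begin{lemma}\label{lem_prob}
There are $C_2,c>0$, independent of $\eta$, such that for large $k_0$ and all $k\ge k_0$, $l$ and $x$,
\[ \mathbb P\bigl(|R_{k,l,x}|>C_2\eta\lambda_k^{-\alpha}\bigr)\le2d\exp(-c\eta^2k^2). \]
\end{lemma}
\begin{proof}
We condition on $\beta_{\ne k}$ and drop the indices $k,l,x$ from $R$, $p$, $G^i$, $\lambda$ and $\tau$. By Lemma~\ref{lem_local} the curve $p$ is now fixed, and $|p'|\le V$.

First we estimate the expectation of $R$. For almost every $s$ put
\[ w_s(y)=\sum_{i=1}^d\pd_{y_i}\bigl(G^i(s,y)-p_i'(s)G^0(s,y)\bigr). \]
By \eqref{potential},
\[ u_k(s,p+\beta_k)=w_s(p+\beta_k)+\frac{\ud}{\ud s}\bigl[G^0(s,p+\beta_k)\bigr]-DG^0(s,p+\beta_k)\,\beta_k'. \]
After an integration by parts, the last two terms contribute at most
\[ C\lambda^{-\alpha}\bigl((\lambda\tau)^{-1}+\norm{\beta_k'}_0\bigr)\le C\eta\lambda^{-\alpha} \]
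to $|R|$, if $k_0$ is large.

Consider a time $s$ at which the factor $h$ in $\beta_k(s)$ equals $1$. Then $\beta_k(s)$ is uniformly distributed on the centres of the cubes of side $\eta/\lambda$ which tile a cube $Q$ of side $2/(\eta\lambda)$. As $w_s$ is $C\lambda^{1-\alpha}$-Lipschitz, the expectation of $w_s(p(s)+\beta_k(s))$ differs from the mean of $w_s$ over $p(s)+Q$ by at most $C\eta\lambda^{-\alpha}$. Now $w_s$ is a sum of derivatives of functions bounded by $C\lambda^{-1-\alpha}$. Its mean over $p(s)+Q$ is thus at most $C\eta\lambda\cdot\lambda^{-1-\alpha}$ in modulus. The other times make up a fraction of at most $2\eta$ of $J_{k,l}$, and there we use $|w_s|\le C\lambda^{-\alpha}$. Altogether,
\[ |\mathbb ER|\le C\eta\lambda^{-\alpha}. \]

Next, split $J_{k,l}$ into $2k^2$ intervals of length $\tau/k^2$. The part of $R$ coming from one of them is of locality type $(\beta_{\ne k},\xi_{k,i})$, with a different variable $\xi_{k,i}$ for each interval. These parts are therefore conditionally independent, and each is bounded by $C\lambda^{-\alpha}/k^2$. Hoeffding's inequality \cite{Hoeffding} states that a sum of $N$ independent real variables bounded by $r$ deviates from its mean by more than $\delta$ with probability at most $2\exp(-\delta^2/(2Nr^2))$. We apply it to each component of $R$ with $\delta=\eta\lambda^{-\alpha}$, and then average over $\beta_{\ne k}$.
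\end{proof}

We can now prove the approximation theorem.

\begin{theorem}\label{thm_dense}
Let $0<\alpha<1$, and let $u\in\cV^\alpha$ in either the spatial or the joint setting. For every $\e>0$ there is $b\in\cV^\alpha$ with $\norm{b-u}_\alpha\le\e$ which is straightened by a frame. In particular, $b$ has unique integral curves on $[0,1]$, and its flow consists of $C^1$ diffeomorphisms. If $u$ is divergence-free, $b$ can be chosen divergence-free.
\end{theorem}
\begin{proof}
Let $N_k\subseteq\bT^d$ be an $(\eta/\lambda_k)$-dense set with at most $C(\lambda_k/\eta)^d$ points. By periodicity only $2/\tau_k$ values of $l$ have to be considered, so there are at most $C_\eta B^{(d+1)k}$ pairs $(l,x)$ with $x\in N_k$. For large $k_0$,
\[ \sum_{k\ge k_0}C_\eta B^{(d+1)k}\cdot2d\exp(-c\eta^2k^2)<1. \]
By Lemma~\ref{lem_prob} there is a single test object $\beta$ such that $|R_{k,l,x}|\le C_2\eta\lambda_k^{-\alpha}$ for all $k\ge k_0$, all $l$ and all $x\in N_k$.

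Lemma~\ref{lem_local} and \eqref{bands} give $|A_{k,l}(x)-R_{k,l,x}|\le C_\eta\sigma_k\lambda_k^{-\alpha}$, which is at most $\eta\lambda_k^{-\alpha}$ for large $k_0$. By \eqref{flowest} the function $A_{k,l}$ is $C\lambda_k^{1-\alpha}$-Lipschitz. Hence $\norm{A_{k,l}}_0\le C\eta\lambda_k^{-\alpha}$, and \eqref{defect} yields
\[ \norm{e_k}_0\le C\eta\lambda_k^{-\alpha}\qquad(k\ge k_0). \]
Let $b$ be the field of Proposition~\ref{prop_constr} for this $\beta$. Combining \eqref{limit}, \eqref{interpol} and \eqref{shake}, we obtain
\[ \norm{b-u}_\alpha\le C\eta^{1-\alpha}+\eta \]
with $C$ independent of $\eta$. It remains to choose $\eta$ small. By Lemma~\ref{lem_stable} the integral curves of $b$ are unique, so its flow is $X_t\circ X_s^{-1}$.
\end{proof}

\section{Genericity}\label{sec_generic}

In this section time runs through $[0,1]$. We consider Borel maps $v$ which are continuous in $x$ and satisfy
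\[ \norm v_*=\int_0^1\sup_x|v(t,x)|\,\ud t<\infty. \]
By Carath\'eodory's theorem, such a map has an integral curve on $[0,1]$ through every point $(s,x)$.

\begin{definition}\label{def_wp}
We call $u$ \emph{well posed} if the following conditions hold.
\begin{enumerate}[label=(\roman*)]
\item Through each $(s,x)$ passes exactly one integral curve $t\mapsto Z_{s,t}(x)$ of $u$, and the maps $Z_{s,t}$ are homeomorphisms.
\item For each $\delta>0$ there is $r>0$ such that, whenever $\norm{v-u}_*<r$, every integral curve $\gamma$ of $v$ satisfies $\dist(\gamma(t),Z_{s,t}(\gamma(s)))\le\delta$ for all $s,t$.
\end{enumerate}
\end{definition}

By (ii), the flows of all regularizations which converge to $u$ in $\norm\cdot_*$ have the same uniform limit.

\begin{theorem}\label{thm_generic}
Let $0<\alpha<1$, and let $E$ be one of the Banach spaces of $\bR^d$-valued maps
\[ L^q([0,1];C^\alpha(\bT^d))\quad(1\le q\le\infty),\qquad C([0,1];C^\alpha(\bT^d)),\qquad C^\alpha([0,1]\times\bT^d), \]
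or the subspace of divergence-free elements of one of them. Then the well posed elements contain a dense $G_\delta$ subset of $E$.
\end{theorem}
\begin{proof}
For $n\in\bN$ let $O_n$ be the set of all $v\in E$ with $\norm{v-b}_*<1/(nL^2)$ for some field $b$ which belongs to $\cV^\alpha$ in the spatial setting and is straightened by a frame with constant $L$. Note that $b$ need not lie in $E$. The set $O_n$ is open.

To see that it is dense, let $u\in E$ and $\e>0$. If $q<\infty$, we first approximate $u$ by setting it equal to zero at those times at which its H\"older norm is large. So we may assume $u\in\cV^\alpha$, where we use the joint setting for the third space and the spatial setting otherwise. Let $b=u+w$ be given by Theorem~\ref{thm_dense}, and let $w_\delta$ be the mollification of $w$ in $(t,x)$ by a nonnegative kernel. Then $w_\delta$ is $C^\infty$ in all variables, and divergence-free if $w$ is. Thus $w_\delta\in E$, and $\norm{w_\delta}_E\le C\e$. Moreover, $\norm{w_\delta-w}_*\to0$ as $\delta\to0$. Hence $u+w_\delta\in O_n$ for small $\delta$.

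By Baire's theorem $\bigcap_nO_n$ is dense. Let $u$ belong to this set, fix $n$, and choose $b$ and $L$ accordingly. If $\norm{v-u}_*$ is small enough, then also $\norm{v-b}_*<1/(nL^2)$. By Lemma~\ref{lem_stable}, integral curves $\gamma_1$ of $u$ and $\gamma_2$ of $v$ then satisfy
\[ \dist(\gamma_1(t),\gamma_2(t))\le L^2\dist(\gamma_1(s),\gamma_2(s))+2/n. \]
Taking $v=u$ and letting $n$ vary, we obtain uniqueness and the continuity of $Z_{s,t}$, whose inverse is $Z_{t,s}$. The same inequality gives condition (ii).
\end{proof}

The consequences for passive scalars are obtained by standard arguments.

\begin{corollary}\label{cor_transport}
Let $E$ be one of the spaces of divergence-free fields in Theorem~\ref{thm_generic}. For generic $u\in E$ and all $\varrho_0\in L^\infty(\bT^d)$ the following holds.
\begin{enumerate}[label=(\roman*)]
\item The only bounded weak solution of $\pd_t\varrho+\operatorname{div}(u\varrho)=0$ with initial value $\varrho_0$ is $\varrho(t)=\varrho_0\circ Z_{t,0}$.
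\item Let $\varrho^\nu$ be solutions of $\pd_t\varrho^\nu+\operatorname{div}(u\varrho^\nu)=\nu\Delta\varrho^\nu$ with initial value $\varrho_0$ which obey the maximum principle and the energy inequality. Then $\nu\int_0^1\norm{D\varrho^\nu}_{L^2}^2\,\ud t\to0$ as $\nu\to0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $u$ be well posed. Its flow is a uniform limit of volume-preserving flows, so it preserves volume, and $\varrho_0\circ Z_{t,0}$ is a solution. Any bounded solution becomes nonnegative after adding a constant. The superposition principle \cite[Theorem 8.2.1]{AGS} represents a nonnegative solution with $\iint|u|\varrho<\infty$ by the time marginals of a measure on integral curves of $u$. As these curves are unique, (i) follows.

The $\varrho^\nu$ are uniformly bounded and weakly equicontinuous in time. By (i) they converge weakly to $\varrho$ at each time. Therefore $\liminf\norm{\varrho^\nu(1)}_{L^2}\ge\norm{\varrho(1)}_{L^2}=\norm{\varrho_0}_{L^2}$, and (ii) follows from
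\[ \norm{\varrho^\nu(1)}_{L^2}^2+2\nu\int_0^1\norm{D\varrho^\nu}^2_{L^2}\,\ud t\le\norm{\varrho_0}^2_{L^2}.\qedhere \]
\end{proof}

The joint setting also covers autonomous fields, since away from the zeros one of the coordinates can serve as time.

\begin{corollary}\label{cor_auto}
Let $d\ge2$ and $0<\alpha<1$. For generic $u\in C^\alpha(\bT^d;\bR^d)$, the equation $\gamma'=u(\gamma)$ has a locally unique solution through every point at which $u\ne0$.
\end{corollary}
\begin{proof}
Fix a closed rational cube $Q$ of side less than $1/4$, an index $i$ and a sign. Let $2Q$ be the concentric cube of twice the side, and let $O$ be the open set of those $u$ whose component $u^i$ has this sign everywhere on $2Q$. Write $u=(u^i,u^\perp)$ and $g_u=u^\perp/u^i$. After a translation we regard $x_i$ as a time variable in $[0,1]$. Within $Q$, the solutions of $\gamma'=u(\gamma)$ trace out graphs of integral curves of $g_u$.

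Let $O_n$ consist of those $u\in O$ with $\sup_Q|g_u-b|<1/(nL^2)$ for some $C^\alpha$ field $b$ on $[0,1]\times\bT^{d-1}$ which is straightened by a frame with constant $L$. This set is open. Let $\omega$ be a smooth cutoff, equal to $1$ on $Q$ and supported in the interior of $2Q$. For $u\in O$, Theorem~\ref{thm_dense} provides straightened fields $b=\omega g_u+w$ with $\norm w_\alpha$ arbitrarily small in the joint setting. The field $\tilde u=u+\omega u^i\,(0,w)$ satisfies $g_{\tilde u}=b$ on $Q$. Hence $O_n$ is dense in $O$.

The union of $O_n$ and the complement of $\overline O$ is thus open and dense. Intersect these sets over all $n$ and all the countably many choices made above, and let $u$ lie in the intersection. A point with $u\ne0$ is interior to a cube $Q$ for which $u\in O$, and then $u\in O_n$ for all $n$. By Lemma~\ref{lem_stable} the graph through this point is locally unique. Its parametrization solves a scalar autonomous equation with continuous nonvanishing right-hand side, so it is unique as well.
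\end{proof}

\section{Conclusion}\label{sec_concl}

The regularization $(b_k)_k$ combines two properties, which come from different sources:
\begin{enumerate}[label=(\roman*)]
\item For \emph{every} test object its flows converge in $C^1$, because each $b_k$ arises from its predecessor by a change of frame close to the identity.
\item For \emph{suitable} test objects its limit is close to $u$ in the H\"older norm, because the defect at each scale is controlled by a sum of terms with separate locality types.
\end{enumerate}
Together they take the place of the density of smooth fields in Orlicz's argument. For time-dependent fields, with or without the constraint of incompressibility, generic uniqueness therefore holds for the whole range $0<\alpha<1$.

For autonomous fields our result is not complete. Corollary~\ref{cor_auto} says nothing about curves which reach a zero of the field, and its proof does not preserve incompressibility. We do not decide these two cases.

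\end{document}
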